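\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf On the least distance in a relative equilibrium of point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
Let $z_1,\dots,z_n$ be point vortices in the plane which rotate rigidly with unit angular velocity, and let their circulations $\Gamma_j$ be positive with sum $\Gamma$. By the vortex analogue of Shub's lemma, such configurations stay away from collisions. We find sharp forms of this lemma. We show that
$|z_j-z_k|^2\ge(\Gamma_j^{2/3}+\Gamma_k^{2/3})^3/(2\Gamma)$,
where the constant is best possible. For identical vortices we prove that, for every $n$, the least mutual distance is minimized by the zeros of the Hermite polynomial and by no other relative equilibrium. On a sphere of any dimension, the points of every critical configuration of the logarithmic energy are at least $2\pi/n$ apart, which is also exact.
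\end{abstract}

\noindent
{\bf Keywords:} point vortices, relative equilibria, Shub's lemma, Hermite polynomials, Menger curvature, logarithmic energy\footnote{2020 \emph{Mathematics Subject Classification} 76B47, 70F10, 33C45, 31C20}

\section{Introduction}
Rigidly rotating systems of point vortices have been studied since the nineteenth century, and the classical examples are surveyed in \cite{crystals}. Even for identical vortices, complete lists exist only for small $n$ (see \cite{jwang} for $n=5$), and finiteness for generic circulations is a very recent result \cite{xue}. Few quantitative properties are known to be shared by all these configurations. Here we ask how close two vortices in such a configuration can be.

Throughout the paper $n\ge2$, the points $z_j=x_j+iy_j$, $1\le j\le n$, are distinct, the circulations $\Gamma_j$ are positive, and $\Gamma=\sum\Gamma_j$. In suitable units the vortices move according to $\dot z_j=iv_j$, where
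\begin{equation}\label{vel}
v_j=\sum_{k\ne j}\Gamma_k\,\frac{z_j-z_k}{|z_j-z_k|^2}\,.
\end{equation}
The configuration rotates rigidly about $c$ if $v_j=\omega(z_j-c)$ for a real $\omega$, which is then positive. After a translation and a dilation $c=0$ and $\omega=1$. So by a \emph{relative equilibrium} we will mean a solution of
\begin{equation}\label{eq}
v_j=z_j,\qquad 1\le j\le n .
\end{equation}

Shub \cite{shub} proved that the central configurations of the Newtonian $n$-body problem do not accumulate at collisions. This is what allows one to count them by Morse theory. The vortex version is the following result, see O'Neil \cite{oneil}, Roberts \cite[Theorem 2.5]{roberts} and Wang \cite[Lemma 2.1]{qwang}.

\begin{theorem}\label{shub}
For given positive circulations there is $\delta>0$ such that $|z_j-z_k|\ge\delta$ for all $j\ne k$ in every relative equilibrium.
\end{theorem}

On a line, and for equal circulations, the situation is completely described by a theorem of Stieltjes and by Sturm's method (\cite{szego}, sec.~6.7 and 6.31).

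\begin{theorem}\label{stieltjes}
Let all $\Gamma_j=1$. Up to rotation, the only collinear relative equilibrium is the set of zeros of the Hermite polynomial $H_n$. The least distance $\delta_n$ between these zeros exceeds $\pi/\sqrt{2n+1}$.
\end{theorem}

The proofs of Theorem \ref{shub} in \cite{roberts,qwang} go by contradiction and give no value of $\delta$. An explicit value can be obtained by adding the equations (\ref{eq}) over a half-plane, but for unit circulations it is only of order $n^{-3/2}$. In the Newtonian case an explicit bound was given by Moczurad and Zgliczy\'nski \cite{mz}, who needed it for a rigorous enumeration of central configurations. It rests on the equality of the potential and the moment of inertia, which fails for vortices. Good separation estimates are available for the \emph{minimizers} of the logarithmic energy, in the plane \cite{ao} and on the sphere \cite{dragnev}, but their proofs use minimality and do not apply to saddle points. To our knowledge, even the order of $\delta$ for identical vortices has not been determined.

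Our purpose is to prove Theorem \ref{shub} with sharp constants. The method consists in extending two sum rules, known for the zeros of classical orthogonal polynomials, to points of the plane. The differential equation of the polynomial is no longer available, and its place is taken by Melnikov's identity for the curvature of a triple of points. The first result applies to an arbitrary configuration.

\begin{theorem}\label{general}
Suppose that the numbers (\ref{vel}) satisfy $|v_j-v_k|\le\Lambda|z_j-z_k|$ for all $j,k$. Then for all $j\ne k$
\begin{equation}\label{astroid}
\Lambda\,|z_j-z_k|^2\ge\frac{\bigl(\Gamma_j^{2/3}+\Gamma_k^{2/3}\bigr)^3}{2\Gamma}\,,
\end{equation}
and, with $\gamma=\min_l\Gamma_l$,
\begin{equation}\label{pi}
\Lambda\,|z_j-z_k|^2\ge\frac{\pi^2\gamma^2}{2\Gamma+\gamma}\,.
\end{equation}
In particular, both inequalities hold with $\Lambda=1$ in every relative equilibrium.
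\end{theorem}

The theorem also covers all critical points of the energy
$\sum\Gamma_jQ(z_j)-\sum_{j<k}\Gamma_j\Gamma_k\log|z_j-z_k|$
in an external field $Q$. Indeed, there $v_j=\nabla Q(z_j)$, so one may take for $\Lambda$ the Lipschitz constant of $\nabla Q$.

The right side of (\ref{astroid}) does not involve the number of the other vortices, nor the way in which the remaining circulation is shared among them. Under a mild condition it is the best bound of this kind.

\begin{theorem}\label{sharp}
Fix $\Gamma_1$, $\Gamma_2$ and $\Gamma>\Gamma_1+\Gamma_2$, and assume that $\Gamma_1=\Gamma_2$ or $\Gamma\ge6(\Gamma_1+\Gamma_2)$. Then
$$
\inf|z_1-z_2|^2=\frac{\bigl(\Gamma_1^{2/3}+\Gamma_2^{2/3}\bigr)^3}{2\Gamma}\,,
$$
where the infimum is over all $n$, all positive $\Gamma_3,\dots,\Gamma_n$ giving the total circulation $\Gamma$, and all relative equilibria.
\end{theorem}

For identical vortices we find the best $\delta$ in Theorem \ref{shub} for each $n$, together with the extremal configuration.

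\begin{theorem}\label{hermite}
Let all $\Gamma_j=1$. Then, with $\delta_n$ as in Theorem \ref{stieltjes}, every relative equilibrium satisfies
$$
\min_{j\ne k}|z_j-z_k|\ge\delta_n .
$$
Equality holds only for the zeros of $H_n$ and their rotations.
\end{theorem}

The proof requires the fact that a relative equilibrium which is not collinear cannot be very thin. Conley's $45^\circ$ theorem (see \cite{moeckel}) says this about the direction of some pair of points. We need it for the moment of inertia.

\begin{theorem}\label{width}
Let all $\Gamma_j=1$. In a non-collinear relative equilibrium, the sum of the squared distances from the vortices to any line through the origin is at least
$$
\frac{n(n-1)}{4n-2}=\frac1{2n-1}\sum_j|z_j|^2 .
$$
\end{theorem}

A similar argument works on the unit sphere $S^d\subset\mathbb R^{d+1}$. For $d=2$ the configurations in the next theorem are the equilibria of identical vortices on the sphere. In all dimensions they have been classified for $n\le6$ \cite{armentano}.

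\begin{theorem}\label{sphere}
Let distinct points $p_1,\dots,p_n\in S^d$, $d\ge1$, form a critical point of $\sum_{j<k}\log|p_j-p_k|$. Then the geodesic distance between any two of them is at least $2\pi/n$. It equals $2\pi/n$ for some pair only if the points are equally spaced on a great circle.
\end{theorem}

Let us compare these bounds for unit circulations. Inequality (\ref{astroid}) gives $|z_j-z_k|\ge2/\sqrt n$, with equality for $n=2$. Inequality (\ref{pi}) gives $\pi/\sqrt{2n+1}$, so the classical estimate of Theorem \ref{stieltjes} holds in the whole plane. By Lemma \ref{gap} below, $\delta_n<\pi/\sqrt{2n+2/3}$ for $n\ge4$, and hence the constant $\pi^2$ in (\ref{pi}) cannot be increased either.

For a fixed list of unequal circulations we do not determine the best $\delta$. We expect that it is always attained by a collinear configuration. The Newtonian problem is not touched by our method, which depends on the logarithmic interaction.

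Section 2 contains the sum rules on which the planar results rest. Theorems \ref{general} and \ref{sharp} are proved in section 3, Theorems \ref{width} and \ref{hermite} in section 4, and Theorem \ref{sphere} in section 5.

\section{Sum Rules}
We write $z_{jk}=z_j-z_k$, so that $\bar v_j=\sum_{k\ne j}\Gamma_k/z_{jk}$. Grouping the terms in pairs, we have for any complex numbers $u_j$
\begin{equation}\label{test}
\sum_j\Gamma_ju_j\bar v_j=\sum_{j<k}\Gamma_j\Gamma_k\,\frac{u_j-u_k}{z_{jk}}\,.
\end{equation}
In a relative equilibrium the choices $u_j=1$ and $u_j=z_j$ give
\begin{equation}\label{virial}
\sum_j\Gamma_jz_j=0,\qquad \sum_j\Gamma_j|z_j|^2=\sum_{j<k}\Gamma_j\Gamma_k .
\end{equation}

For distinct $a,b,c\in\mathbb C$ let $\kappa(a,b,c)$ be their Menger curvature, that is, the reciprocal of the radius of the circle through them. It is zero for collinear points. Put
$$
K(z)=\re\frac1z=\frac{\re z}{|z|^2}\,.
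$$
The first identity of the next lemma is due to Melnikov \cite{melnikov}. The second is a known consequence of it, see \cite{cmpt}. The sums are over the three cyclic permutations of $a,b,c$.

\begin{lemma}\label{mel}
\begin{equation}\label{mel1}
2\re\sum\frac1{\overline{(a-b)}\,(a-c)}=\kappa^2(a,b,c),
\end{equation}
\begin{equation}\label{mel2}
\sum K(a-b)K(a-c)=\frac14\,\kappa^2(a,b,c).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that the points are not collinear. If the angles of the triangle are $A,B,C$, then its sides are $2\kappa^{-1}\sin A$, $2\kappa^{-1}\sin B$, $2\kappa^{-1}\sin C$. So the left side of (\ref{mel1}) equals
$$
\frac{\kappa^2}2\sum\frac{\cos A}{\sin B\sin C}
=\kappa^2\,\frac{\sin2A+\sin2B+\sin2C}{4\sin A\sin B\sin C}=\kappa^2 .
$$
Now (\ref{mel2}) follows from $2\re\alpha\,\re\beta=\re(\alpha\beta)+\re(\bar\alpha\beta)$ and the identity $\sum(a-b)^{-1}(a-c)^{-1}=0$.
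\end{proof}

The first sum rule holds at a point which is not a vortex.

\begin{lemma}\label{off}
Let $z=x+iy$ be different from all $z_k$. Put $a_k=K(z-z_k)$, $h_k=\re v_k$, and
$$
C(z)=\frac12\sum_{k<l}\Gamma_k\Gamma_l\,\kappa^2(z,z_k,z_l)\ge0 .
$$
Then for every real $h$
\begin{equation}\label{rule}
\Bigl(\sum_k\Gamma_ka_k-h\Bigr)^2+2\sum_k\Gamma_ka_k(h-h_k)=h^2+\sum_k\Gamma_k^2a_k^2+C(z).
\end{equation}
In particular, in a relative equilibrium
\begin{equation}\label{ruleeq}
\Bigl(\sum_k\Gamma_ka_k-x\Bigr)^2+2\Gamma
=x^2+\sum_k\Gamma_k^2a_k^2+2\sum_k\Gamma_k\frac{(y-y_k)^2}{|z-z_k|^2}+C(z).
\end{equation}
\end{lemma}

\begin{proof}
Since $K$ is odd, (\ref{mel2}) applied to $z,z_k,z_l$ reads
$$
a_ka_l=a_kK(z_{kl})+a_lK(z_{lk})+\frac14\,\kappa^2(z,z_k,z_l).
$$
We multiply by $2\Gamma_k\Gamma_l$ and sum over $k<l$. As $h_k=\sum_{l\ne k}\Gamma_lK(z_{kl})$, this gives
$$
\Bigl(\sum_k\Gamma_ka_k\Bigr)^2-\sum_k\Gamma_k^2a_k^2=2\sum_k\Gamma_ka_kh_k+C(z),
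$$
which is equivalent to (\ref{rule}). In a relative equilibrium $h_k=x_k$. Taking $h=x$ and using $a_k(x-x_k)=1-(y-y_k)^2/|z-z_k|^2$, we get (\ref{ruleeq}).
\end{proof}

The second sum rule holds at the vortices themselves.

\begin{lemma}\label{on}
In a relative equilibrium, for every $j$,
\begin{equation}\label{bethe}
\sum_{k\ne j}\frac{\Gamma_k(2\Gamma_j+\Gamma_k)}{|z_{jk}|^2}
+\sum_{\substack{k<l\\ k,l\ne j}}\Gamma_k\Gamma_l\,\kappa^2(z_j,z_k,z_l)
=2(\Gamma-\Gamma_j)-|z_j|^2 .
\end{equation}
In particular, $|z_j|<\sqrt{2\Gamma}$.
\end{lemma}

\begin{proof}
Denote the second sum in (\ref{bethe}) by $M$. We expand $|z_j|^2=|\sum_{k\ne j}\Gamma_k/z_{jk}|^2$ and apply (\ref{mel1}) to the mixed terms. This gives
$$
|z_j|^2=\sum_{k\ne j}\frac{\Gamma_k^2}{|z_{jk}|^2}+M
-2\re\sum_{k\ne j}\frac{\Gamma_k}{\bar z_{kj}}\sum_{l\ne j,k}\frac{\Gamma_l}{z_{kl}}\,.
$$
By (\ref{eq}) the inner sum is $\bar z_{kj}+\bar z_j-\Gamma_j/z_{kj}$, and $\sum_{k\ne j}\Gamma_k/\bar z_{kj}=-z_j$. Hence the double sum equals
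$$
\Gamma-\Gamma_j-|z_j|^2-\Gamma_j\sum_{k\ne j}\frac{\Gamma_k}{|z_{jk}|^2}\,.
$$
Substituting this we obtain (\ref{bethe}).
\end{proof}

\begin{remark}
For the zeros of $H_n$ and real $z$, identities (\ref{ruleeq}) and (\ref{bethe}) become
$$
\sum_k\frac1{(x-x_k)^2}=\Bigl(\frac{H_n'(x)}{H_n(x)}-x\Bigr)^2+2n-x^2,
\qquad
\sum_{k\ne j}\frac3{(x_j-x_k)^2}=2n-2-x_j^2 .
$$
For the second formula see \cite{abcop}. Both are derived from a general second order differential equation by Krasikov \cite[sec.~2]{krasikov}, who uses them together to estimate the extreme zeros and the gaps between zeros. What matters for us is that all the terms which appear on leaving the line are nonnegative.
\end{remark}

We will use Sturm's comparison theorem in the following form.

\begin{lemma}\label{sturm}
Let $\varphi$ be locally Lipschitz on a bounded interval $(\alpha,\beta)$, tend to $+\infty$ at $\alpha$ and to $-\infty$ at $\beta$. If $\gamma,\mu>0$ and $\gamma\varphi'+\varphi^2+\mu^2\ge0$ almost everywhere, then $\beta-\alpha\ge\pi\gamma/\mu$. In the case of equality, $\gamma\varphi'+\varphi^2+\mu^2=0$ almost everywhere.
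\end{lemma}

\begin{proof}
The function $\arctan(\varphi(x)/\mu)+\mu x/\gamma$ has the derivative
$$
\frac\mu\gamma\cdot\frac{\gamma\varphi'+\varphi^2+\mu^2}{\varphi^2+\mu^2}\ge0 ,
$$
and its increment over $(\alpha,\beta)$ is $\mu(\beta-\alpha)/\gamma-\pi$.
\end{proof}

\section{Arbitrary Circulations}
A rotation of the configuration turns all $v_j$ through the same angle, and so preserves both (\ref{eq}) and the hypothesis of Theorem \ref{general}. We may therefore assume that the pair under consideration is $z_1,z_2$, with $y_1=y_2$ and $x_1<x_2$. We let $z=x+iy_1$ run over the segment between them and regard $a_k=K(z-z_k)$ as a function of $x$. Then
\begin{equation}\label{der}
a_1=\frac1{x-x_1},\qquad a_2=\frac1{x-x_2},\qquad
a_k'=\frac{(y_1-y_k)^2}{|z-z_k|^4}-a_k^2\ge-a_k^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Put $h(z)=\min_k\,(h_k+\Lambda|z-z_k|)$. This function is Lipschitz with constant $\Lambda$, and $h(z_k)=h_k$ by the hypothesis. Since $|a_k|\le1/|z-z_k|$, we have $a_k(h(z)-h_k)\le\Lambda$. So by (\ref{rule}) the function $\varphi(x)=\sum\Gamma_ka_k-h(z)$ satisfies
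\begin{equation}\label{basic}
\sum_k\Gamma_k^2a_k^2\le\varphi^2+2\Lambda\Gamma .
\end{equation}

(i) As $z$ moves from $z_1$ to the next vortex on the segment, which may be $z_2$, the function $\varphi$ varies continuously from $+\infty$ to $-\infty$. Hence it vanishes at some $x\in(x_1,x_2)$. Put $s=x-x_1$ and $t=x_2-x$. By H\"older's inequality and (\ref{basic}),
$$
\bigl(\Gamma_1^{2/3}+\Gamma_2^{2/3}\bigr)^3
\le(s+t)^2\Bigl(\frac{\Gamma_1^2}{s^2}+\frac{\Gamma_2^2}{t^2}\Bigr)
\le2\Lambda\Gamma\,|z_1-z_2|^2 .
$$
This is (\ref{astroid}). It shows in particular that $\Lambda>0$.

(ii) It suffices to prove (\ref{pi}) for a closest pair, and then there is no vortex inside the segment. By (\ref{der}) and (\ref{basic}), for almost all $x\in(x_1,x_2)$,
$$
\gamma\varphi'\ge-\gamma\sum_k\Gamma_ka_k^2-\gamma\Lambda
\ge-\sum_k\Gamma_k^2a_k^2-\gamma\Lambda
\ge-\varphi^2-\Lambda(2\Gamma+\gamma).
$$
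Lemma \ref{sturm} with $\mu^2=\Lambda(2\Gamma+\gamma)$ now gives (\ref{pi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In view of (\ref{astroid}) we only have to construct configurations approaching the bound. Let $G=\Gamma-\Gamma_1-\Gamma_2$, $m\ge2$ and $0<\tau<1$. We place on the real line, from left to right, $m$ vortices of circulation $\tau G/m$, the vortex $\Gamma_1$ at $x_1$, the vortex $\Gamma_2$ at $x_2$, and $m$ vortices of circulation $(1-\tau)G/m$.

On the convex set of configurations with this order, the function
$$
\frac12\sum_k\Gamma_kx_k^2-\sum_{k<l}\Gamma_k\Gamma_l\log|x_k-x_l|
$$
has a positive definite Hessian, and tends to $+\infty$ at the boundary and at infinity. So it has a unique critical point. This point is a relative equilibrium, and it depends continuously on $\tau$ by the implicit function theorem. The function
$$
\varphi(x)=\sum_k\frac{\Gamma_k}{x-x_k}-x
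$$
has a negative derivative. Hence it has exactly one zero $\xi$ in $(x_1,x_2)$, and $\xi$ is continuous in $\tau$.

We claim that for every large $m$ there is a $\tau$ with $\xi=0$. If $\Gamma_1=\Gamma_2$, we take $\tau=1/2$ and use the symmetry. Let now $\Gamma\ge6(\Gamma_1+\Gamma_2)$, and suppose that $\xi\ge0$. Let $P$ be the set of indices of the $m+1$ vortices to the right of $\xi$, so that $x_k>0$ for $k\in P$. We multiply the $k$th equation (\ref{eq}) by $\Gamma_kx_k$ and sum over $P$. The terms coming from the vortices outside $P$ are positive, and therefore
$$
\sum_{k\in P}\Gamma_kx_k^2\ge\sum_{\substack{k<l\\ k,l\in P}}\Gamma_k\Gamma_l
\ge\frac{m-1}{2m}\,(1-\tau)^2G^2 .
$$
On the other hand, by Lemma \ref{on} and (\ref{virial}),
$$
\sum_{k\in P}\Gamma_kx_k^2\le\sqrt{2\Gamma}\,\sum_{k\in P}\Gamma_kx_k
=-\sqrt{2\Gamma}\,\sum_{k\notin P}\Gamma_kx_k\le2\Gamma(\Gamma_1+\tau G).
$$
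Since $G^2\ge\frac{25}{36}\Gamma^2>4\Gamma\Gamma_1$, these two inequalities are incompatible when $m$ is large and $\tau$ is small. For such $m$ and $\tau$ we thus have $\xi<0$. The mirror argument gives $\xi>0$ for large $m$ and $\tau$ close to $1$, and the claim follows by continuity.

Choose $\tau$ with $\xi=0$ and write $x_1=-s$, $x_2=t$. On the real line (\ref{ruleeq}) reads
$$
\varphi^2(x)+2\Gamma=x^2+\sum_k\frac{\Gamma_k^2}{(x-x_k)^2}\,.
$$
Evaluating this identity and its derivative at $x=0$, we get
\begin{equation}\label{two}
\sum_k\frac{\Gamma_k^2}{x_k^2}=2\Gamma,\qquad\sum_k\frac{\Gamma_k^2}{x_k^3}=0 .
\end{equation}
By the first equation and Lemma \ref{on}, both $s$ and $t$ lie between $\min(\Gamma_1,\Gamma_2)/\sqrt{2\Gamma}$ and $\sqrt{2\Gamma}$. The other $2m$ vortices have $|x_k|\ge\min(s,t)$, and the squares of their circulations add up to at most $G^2/m$. So they contribute $O(1/m)$ to (\ref{two}). Every limit point of $(s,t)$ as $m\to\infty$ therefore satisfies
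$$
\frac{\Gamma_1^2}{s^2}+\frac{\Gamma_2^2}{t^2}=2\Gamma,\qquad
\frac{\Gamma_1^2}{s^3}=\frac{\Gamma_2^2}{t^3}\,.
$$
Hence $s=c\,\Gamma_1^{2/3}$ and $t=c\,\Gamma_2^{2/3}$, where $c^2=(\Gamma_1^{2/3}+\Gamma_2^{2/3})/(2\Gamma)$. Then $(s+t)^2$ has the required value.
\end{proof}

\section{Identical Vortices}
In this section all $\Gamma_j=1$, and $z_1,\dots,z_n$ is a relative equilibrium. The direction of the line through $z_j$ and $z_k$ is described by the unimodular number $e_{jk}=e_{kj}=z_{jk}/\bar z_{jk}$. We put $N=\binom n2$ and $E=\sum_{j<k}e_{jk}$. By (\ref{virial}), and by (\ref{test}) with $u_j=\bar z_j$,
\begin{equation}\label{moments}
\sum_jz_j=0,\qquad\sum_j|z_j|^2=N,\qquad\sum_jz_j^2=E .
\end{equation}
We also put
$$
w_{jk}=\frac14\sum_{l\ne j,k}|e_{jl}-e_{kl}|^2 .
$$
This is the sum of the squared sines of the angles under which the segment $[z_j,z_k]$ is seen from the other vortices.

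\begin{lemma}\label{isotropy}
$$
\sum_{j<k}w_{jk}\,e_{jk}=0 .
$$
\end{lemma}

\begin{proof}
We apply (\ref{test}) with $u_j=\sum_{l\ne j}z_{jl}e_{jl}$. By (\ref{moments}) the left side is
$$
\sum_ju_j\bar z_j=\sum_{j<l}|z_{jl}|^2e_{jl}=\sum_{j<l}z_{jl}^2=nE .
$$
For distinct $j,k,l$ we have
$$
\frac{z_{jl}e_{jl}-z_{kl}e_{kl}}{z_{jk}}=e_{jl}+e_{kl}-e_{jl}e_{kl}\bar e_{jk} .
$$
To check this, multiply by $z_{jk}=z_{jl}-z_{kl}$ and note that $z_{jk}\bar e_{jk}=\bar z_{jk}$ and $e_{jl}e_{kl}\bar z_{jk}=z_{jl}e_{kl}-z_{kl}e_{jl}$. Thus the right side of (\ref{test}) is $2E+2(n-2)E-T$, where
$$
T=\sum_{j<k}\ \sum_{l\ne j,k}e_{jl}e_{kl}\bar e_{jk} .
$$
It follows that $T=(n-2)E$. Finally,
$$
4\sum_{j<k}w_{jk}e_{jk}
=\sum_{j<k}\ \sum_{l\ne j,k}\bigl(2e_{jk}-e_{jk}e_{jl}\bar e_{kl}-e_{jk}e_{kl}\bar e_{jl}\bigr)
=2(n-2)E-2T=0 ,
$$
because each term of $T$ is subtracted exactly twice.
\end{proof}

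\begin{proof}[Proof of Theorem \ref{width}]
Let $Y=\sum y_j^2$ and $s_{jk}=\frac14|e_{jk}-1|^2=\frac12(1-\re e_{jk})$. By (\ref{moments}),
$$
Y=\frac12(N-\re E)=\sum_{j<k}s_{jk} .
$$
Among all rotations of the configuration, $Y$ is least when $E$ is real and nonnegative. So it is enough to estimate $Y$ in this case, in which $E=N-2Y$. We do so by bounding $W=\sum_{j<k}w_{jk}$ from both sides.

Since $|e_{jl}-e_{kl}|^2\le2|e_{jl}-1|^2+2|e_{kl}-1|^2$, we have
$$
w_{jk}\le2\sum_{l\ne j,k}(s_{jl}+s_{kl})\le2Y .
$$
Taking the real part in Lemma \ref{isotropy}, we obtain
\begin{equation}\label{upper}
W=2\sum_{j<k}w_{jk}s_{jk}\le4Y^2 .
\end{equation}

For the lower bound put $f_{jk}=e_{jk}-E/N$ and $\sigma_l=\sum_{j\ne l}f_{jl}$. Then $\sum\sigma_l=0$, and
$$
F:=\sum_{j<k}|f_{jk}|^2=N-\frac{E^2}N=4Y\Bigl(1-\frac YN\Bigr).
$$
We have $\sum_l|\sigma_l|^2=\sum_{j<k}f_{jk}(\bar\sigma_j+\bar\sigma_k)$ and $\sum_{j<k}|\sigma_j+\sigma_k|^2=(n-2)\sum_l|\sigma_l|^2$. By the Cauchy--Schwarz inequality, $\sum_l|\sigma_l|^2\le(n-2)F$. Therefore
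$$
4W=\sum_l\sum_{\substack{j<k\\ j,k\ne l}}|f_{jl}-f_{kl}|^2
=2(n-1)F-\sum_l|\sigma_l|^2\ge nF .
$$
Together with (\ref{upper}) this gives $nY(1-Y/N)\le4Y^2$. The configuration is not collinear, so $Y>0$. Dividing by $Y$ we get $n\le\bigl(4+\frac2{n-1}\bigr)Y$, which is the assertion.
\end{proof}

To prove Theorem \ref{hermite} we separate $\delta_n$ from the distances occurring in non-collinear configurations by the number
$$
\ell_n=\frac\pi{\sqrt{2n+1-\lambda_n}}\,,\qquad\text{where}\quad\lambda_n=\frac n{4n-2}\,.
$$
Note that $\frac14<\lambda_n\le\frac13$.

\begin{lemma}\label{noncol}
In a non-collinear relative equilibrium all mutual distances are at least $\ell_n$.
\end{lemma}

\begin{proof}
By (\ref{eq}) and the Cauchy--Schwarz inequality, $|z_k|^2\le(n-1)\sum_{l\ne k}|z_{kl}|^{-2}$. Substituting this in (\ref{bethe}) we get $\frac{n+2}{n-1}|z_k|^2\le2(n-1)$. Since $\frac3{n+2}+\frac{n-1}{n+2}=1$, for every $z=x+iy$ and every $k$
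$$
|z-z_k|^2\le\frac{n+2}3\,|z|^2+\frac{n+2}{n-1}\,|z_k|^2\le\frac{n+2}3\,|z|^2+2(n-1)=:D .
$$
By (\ref{moments}) and Theorem \ref{width},
$$
\sum_k(y-y_k)^2=ny^2+\sum_ky_k^2\ge ny^2+(n-1)\lambda_n .
$$
As $D\ge2(n-1)$ and $2(n-1)\ge\frac{n+2}3\lambda_n$, it follows that at every point $z$ which is not a vortex
\begin{equation}\label{gain}
x^2+2\sum_k\frac{(y-y_k)^2}{|z-z_k|^2}\ge\frac{2(n-1)\,(|z|^2+\lambda_n)}D\ge\lambda_n .
\end{equation}
All this holds for every rotation of the configuration.

Now let $z_1,z_2$ be a closest pair, placed as in section 3, and put $\varphi(x)=\sum a_k-x$ on the segment between them. By (\ref{der}), (\ref{ruleeq}) and (\ref{gain}),
$$
\varphi'\ge-\sum_ka_k^2-1\ge-\varphi^2-(2n+1-\lambda_n).
$$
Lemma \ref{sturm} gives $|z_1-z_2|\ge\ell_n$.
\end{proof}

\begin{lemma}\label{gap}
If $n\ge4$, then $\delta_n<\ell_n$.
\end{lemma}

\begin{proof}
Let $J=(0,\ell_n)$ for odd $n$, and $J=(-\ell_n/2,\ell_n/2)$ for even $n$. It suffices to show that $H_n$ has a zero in $J$. Indeed, for odd $n$ the origin is another zero, and for even $n$ the zeros are nonzero and symmetric about the origin.

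Suppose that there is no zero in $J$. The function $\psi=e^{-x^2/2}H_n$ satisfies $\psi''+(2n+1-x^2)\psi=0$. Let $u(x)=\sin(\pi(x-\alpha)/\ell_n)$, where $\alpha$ is the left end of $J$. Since $u^2\psi'/\psi$ tends to zero at both ends of $J$, integration by parts gives
$$
\int_J\bigl(u'^2-(2n+1-x^2)u^2\bigr)\,dx=\int_J\Bigl(u'-u\,\frac{\psi'}\psi\Bigr)^2dx\ge0 .
$$
Here $\int_Ju'^2=(2n+1-\lambda_n)\int_Ju^2$ and $\int_Jx^2u^2=c\,(\ell_n/\pi)^2\int_Ju^2$, where $c=\frac{\pi^2}3-\frac12<2.8$ for odd $n$, and $c=\frac{\pi^2}{12}-\frac12<1$ for even $n$. Hence
$$
c\ge\lambda_n(2n+1-\lambda_n)=\frac n2+\lambda_n(2-\lambda_n)>\frac n2+\frac7{16}\,.
$$
This is false for all even $n$ and for all odd $n\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hermite}]
The collinear case, which includes $n=2$, is covered by Theorem \ref{stieltjes}. So assume that the configuration is not collinear. If $n\ge4$, its least distance exceeds $\delta_n$ by Lemmas \ref{noncol} and \ref{gap}.

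If $n=3$, then $3z_j=\sum_{k\ne j}z_{jk}$ by (\ref{moments}), and (\ref{eq}) becomes
$$
\sum_{k\ne j}\Bigl(\frac1{|z_{jk}|^2}-\frac13\Bigr)z_{jk}=0 .
$$
The two vectors $z_{jk}$ in this sum are linearly independent over $\mathbb R$. Hence all three distances equal $\sqrt3$, whereas $\delta_3=\sqrt{3/2}$.
\end{proof}

\section{Charges on a Sphere}
Let $p_1,\dots,p_n$ be as in Theorem \ref{sphere}. Let $p(t)$ be a great circle parametrized by arc length, and put
$$
\varphi(t)=\frac d{dt}\sum_k\log|p(t)-p_k| .
$$
The next lemma plays the role of (\ref{ruleeq}).

\begin{lemma}\label{riccati}
If $p(t)$ is different from all $p_k$, then
$$
\varphi'(t)+\varphi^2(t)+\frac{n^2}4\ge0 .
$$
Equality is possible only if all $p_k$ lie on this great circle.
\end{lemma}

\begin{proof}
Fix $t$ and write $p=p(t)$, $e=p'(t)$. We use the stereographic coordinates
$$
q_k=\frac{p-p_k}{|p-p_k|^2}-\frac p2\ \in\ p^\perp ,
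$$
in which
$$
|p-p_k|^{-2}=|q_k|^2+\frac14,\qquad|p_k-p_l|=|q_k-q_l|\,|p-p_k|\,|p-p_l| .
$$
Thus the $q_k$ form a critical point of $\sum_{k<l}\log|q_k-q_l|-\frac{n-1}2\sum_k\log(|q_k|^2+\frac14)$. This means that for any vectors $V_k\in p^\perp$
\begin{equation}\label{stest}
\sum_{k<l}\frac{(V_k-V_l)\cdot(q_k-q_l)}{|q_k-q_l|^2}=(n-1)\sum_k\frac{V_k\cdot q_k}{|q_k|^2+\frac14}\,.
\end{equation}

Write $q_k=a_ke+\eta_k$ with $\eta_k\perp e$. Then $a_k$ is the derivative of $\log|p(t)-p_k|$. Since $p''=-p$, the second derivative is $|p-p_k|^{-2}-\frac12-2a_k^2$. Hence
\begin{equation}\label{sder}
\varphi=\sum_ka_k,\qquad\varphi'=\sum_k|\eta_k|^2-\sum_ka_k^2-\frac n4\,.
\end{equation}

We choose $V_k=(a_k^3-a_k|\eta_k|^2)\,e+2a_k^2\eta_k$. Then $V_k\cdot q_k=a_k^2|q_k|^2$, and by direct expansion
$$
(V_k-V_l)\cdot(q_k-q_l)=(a_k^2+a_ka_l+a_l^2)\,|q_k-q_l|^2-|a_l\eta_k-a_k\eta_l|^2 .
$$
So (\ref{stest}) gives
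$$
(n-1)\sum_ka_k^2+\sum_{k<l}a_ka_l\ge(n-1)\sum_k\frac{a_k^2|q_k|^2}{|q_k|^2+\frac14}\,.
$$
Consequently,
$$
\sum_{k<l}a_ka_l\ge-\frac{n-1}4\sum_k\frac{a_k^2}{|q_k|^2+\frac14}
\ge-\frac{n-1}4\sum_k\frac{|q_k|^2}{|q_k|^2+\frac14}=-\frac{n(n-1)}8\,,
$$
where the last equality is (\ref{stest}) with $V_k=q_k$. Thus $\varphi^2\ge\sum a_k^2-n(n-1)/4$, and by (\ref{sder})
$$
\varphi'+\varphi^2+\frac{n^2}4\ge\sum_k|\eta_k|^2 .
$$
It remains to note that $\eta_k=0$ only if $p_k$ lies in the plane spanned by $p$ and $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Join a closest pair of points by a shortest arc of a great circle. No $p_k$ lies inside this arc, and along it $\varphi$ varies from $+\infty$ to $-\infty$. By Lemma \ref{riccati}, and Lemma \ref{sturm} with $\gamma=1$ and $\mu=n/2$, the length of the arc is at least $2\pi/n$.

If the length equals $2\pi/n$, then equality holds in Lemma \ref{riccati} on the arc, and all the points lie on one great circle. They divide it into $n$ arcs of length at least $2\pi/n$, and so they are equally spaced.
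\end{proof}

\end{document}
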